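\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eC}{\varepsilon\text{-}\mathscr{C}}
\newcommand{\eMod}{\varepsilon\text{-}\mathrm{Mod}^{\mathrm{gr}}_{\Bbbk}}
\newcommand{\eCAlg}{\varepsilon\text{-}\mathrm{CAlg}^{\mathrm{gr}}_{\Bbbk//\Bbbk}}
\newcommand{\ecAlg}{\varepsilon\text{-}\mathrm{cCcAlg}^{\mathrm{gr}}_{\Bbbk//\Bbbk}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CE}{\mathrm{CE}}
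\newcommand{\U}{\mathrm{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\langle 1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Chev}{Chev}
\DeclareMathOperator{\Cn}{Cn}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Inv}{Inv}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
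\newtheorem{parag}[equation]{}
\newtheorem{construction}[equation]{Construction}
\newtheorem{warning}[equation]{Warning}
\newtheorem{exmp}[equation]{Example}

\begin{document}

\title{Full faithfulness of mixed graded Chevalley-Eilenberg functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the three mixed graded Chevalley-Eilenberg $\infty$-functors constructed by Pavia over a field of characteristic $0$ are fully faithful. The homological one always is. The cohomological one is fully faithful on the Lie algebras $\g$ such that every symmetric power of $\g[-1]$ has finite dimensional homology in each degree, and on no larger class; it even identifies two non-isomorphic nilpotent Lie algebras of countable dimension. The $\infty$-functor on representations of $\g$ is fully faithful if and only if $\g$ is perfect. We describe the essential images and obtain, as special cases, the conjectures of Pavia's paper.
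\end{abstract}
\keywords{Mixed graded modules, Chevalley-Eilenberg complexes, Koszul duality, Lie algebras and coalgebras, representations}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivations}
The Chevalley-Eilenberg complex of a Lie algebra $\g$ over a field $\kk$ of characteristic $0$, taken up to quasi-isomorphism, does not determine $\g$. The natural remedy is to remember the filtration by symmetric powers, that is, a mixed graded structure in the sense of \cite{CPTVV}. The main theorem of \cite{Pav} constructs such refinements as $\infty$-functors
\begin{gather*}
\CE_\eps\colon\Lie_\kk\longrightarrow\ecAlg,\qquad \CE^\eps\colon\Lie_\kk^{\op}\longrightarrow\eCAlg,\\
\CE^\eps(\g;-)\colon\LMod_{\U(\g)}\longrightarrow\Mod_{\CE^\eps(\g)}(\eMod),
\end{gather*}
with values in mixed graded cocommutative coalgebras, commutative algebras and modules. It leaves open whether they lose information. Pavia conjectures that the first one is fully faithful and predicts its essential image, that the other two are fully faithful when the Lie algebras are perfect, and that Lie coalgebras behave dually \cite[Conjectures 4.1.7, 4.1.8, 4.1.9, 4.1.19 and 4.2.3]{Pav}.

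On the cohomological side, positive results are known under finiteness assumptions. Discrete Lie algebras of finite dimension are treated in \cite[Proposition 3.6.2]{CPTVV}. Fu \cite{Fu} proves, in any characteristic and also for Lie algebroids, that the Hodge filtered Chevalley-Eilenberg algebra is fully faithful on dually almost perfect objects. Over a field these are the Lie algebras whose homology groups are finite dimensional and vanish in high degrees. Up to a comparison of the two constructions, this contains \cite[Conjecture 4.1.8]{Pav}. To\"en and Vezzosi \cite[Theorem 3.2.1]{TV} identify crystals along a derived foliation, whose cotangent complex is perfect, with modules over its differential operators; this is the geometric counterpart of \cite[Conjecture 4.2.3]{Pav}. These results give sufficient conditions. The aim of this paper is to find the exact ones.

\subsection*{Outline of the paper}
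In Section \ref{sec:mixed} we collect what we need about mixed graded objects and Koszul duality. In Section \ref{sec:lie} we recall Pavia's constructions and rewrite them in terms of a mixed graded Lie algebra concentrated in weight $1$. The main results are proved in Section \ref{sec:main}. Call a Lie algebra $\h$ \emph{symmetrically finite} if $\HH_i(\Sym^n(\h[-1]))$ is finite dimensional for all $i$ and $n$.

\begin{theoremn}[Theorems \ref{thm:hom}, \ref{thm:cohom}, \ref{thm:rep}, their corollaries, and Proposition \ref{prop:heis}]\
\begin{enumerate}
\item The $\infty$-functor $\CE_\eps$ is fully faithful. Its essential image consists of the mixed graded coalgebras whose underlying graded coalgebra is symmetric on a module of weight $1$. This holds with $\Mod_\kk$ replaced by any presentably symmetric monoidal stable $\kk$-linear $\infty$-category, and the dual statement holds for all Lie coalgebras.
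\item The map $\Map(\g,\h)\to\Map(\CE^\eps(\h),\CE^\eps(\g))$ is an equivalence for all $\g$ if and only if it is one for all one-dimensional $\g$, if and only if $\h$ is symmetrically finite. Hence symmetrically finite Lie algebras form the largest full sub-$\infty$-category which contains the perfect ones and on which $\CE^\eps$ is fully faithful. Outside it, there are two non-isomorphic discrete nilpotent Lie algebras of countable dimension with isomorphic images under $\CE^\eps$.
\item The $\infty$-functor $\CE^\eps(\g;-)$ is fully faithful if and only if $\g$ is perfect, and it is then a symmetric monoidal equivalence onto constant modules. For arbitrary $\g$, it preserves all mapping spaces out of a representation $M$ if and only if every homogeneous linear map $\HH_*(\Sym^n(\g[-1]))\to\HH_*(M)$ has finite rank, for every $n$.
\end{enumerate}
\end{theoremn}

Part (1) is a mixed graded counterpart of a theorem of Hinich \cite{Hin}. We deduce it from the pro-nilpotent Koszul duality of Francis and Gaitsgory \cite{FG}, after identifying Pavia's coalgebra with a Koszul dual. Placing a Lie algebra in filtration $1$ is a known device, used for instance in \cite{GR,Fu}. The principal novelty lies in the necessary and sufficient conditions of (2) and (3), and in the counterexample.

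The negative results come from discontinuous differential operators on the dual of a symmetric coalgebra, in the spirit of L\'evy's Laplacian. The counterexample was suggested by the theorem of Erman, Sam and Snowden \cite{ESS} that graded inverse limits of polynomial rings are polynomial rings. A finiteness criterion analogous to (3), for contramodules over ordinary conilpotent coalgebras, is due to Positselski \cite{Pos}. Neither result is used in the proofs.

\subsection*{Notations, conventions and main references}\
\begin{itemize}
\item The field $\kk$ has characteristic $0$ and degrees are homological. All constructions are derived, except when we declare that we work with chain complexes. A module is \emph{of finite type} if each of its homology groups is finite dimensional.
\item Our conventions on weights are those of \cite{Pav}, whose statements are numbered as in the arXiv version of July 2022. For Lie algebras in symmetric monoidal $\infty$-categories we follow \cite[Chapter 6]{GR}.
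\item We write $\Map$ for mapping spaces, $\Mor$ for mixed graded mapping objects, and $(-)^\vee$ for the linear dual. Lie algebras and their underlying objects are denoted by the same letter.
\end{itemize}

\section{Mixed graded objects}\label{sec:mixed}

This section contains no new results. We allow general coefficients because the statement on Lie coalgebras will be obtained by passing to an opposite $\infty$-category.

\subsection{Weights and totalization}

\begin{parag}
By a \emph{base} we mean a commutative $\Mod_\kk$-algebra $\C$ in presentable $\infty$-categories. Let $\kk[\eps]$ be the exterior Hopf algebra on a primitive generator of weight $-1$ and degree $1$. The $\kk[\eps]$-modules in graded objects of $\C$ form a base $\eC\simeq\C\otimes_{\Mod_\kk}\eMod$. The forgetful $\infty$-functor $\oblv_\eps\colon\eC\to\C^{\gr}$ is symmetric monoidal and conservative, and preserves limits and colimits.

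We write $M_p$ for the weight $p$ part of $M$, and $X(p)$ for an object $X$ of $\C$ placed in weight $p$. Superscripts, as in $\eC^{\geqslant p}$, prescribe the weights which may be non-zero. Since $\eps$ lowers weights, the parts of weight at most $n$ form a mixed object $\sigma_{\leqslant n}M$, and $M$ is the colimit of these.
\end{parag}

\begin{lemma}\label{lem:tot}\
\begin{enumerate}
\item If $M\in\eC^{\geqslant p}$ then $\Map(X(p),M)\simeq\Map(X,M_p)$. If $M\in\eC^{\leqslant p}$ then $\Map(M,X(p))\simeq\Map(M_p,X)$.
\item The $\infty$-functor $(-)(0)\colon\C\to\eC^{\geqslant0}$ is fully faithful and has a symmetric monoidal left adjoint $|-|$. One has $|X(p)|\simeq X[2p]$ and $|\kk[\eps]\otimes X(1)|\simeq0$.
\item The restriction of $|-|$ to $\eC^{\geqslant1}$ has the fully faithful right adjoint $X\mapsto X[-2](1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul resolution of $\kk$ gives an exhaustive filtration of $X(p)$ whose layers are the free mixed objects on $X[2i](p-i)$, $i\geqslant0$. Only the first layer maps non-trivially to an object of $\eC^{\geqslant p}$. This proves the first half of (1), and the second half is dual.

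The left adjoint in (2) is $|M|=(\kk\otimes_{\kk[\eps]}M)_0$. The two formulas follow, and the case $p=0$ gives full faithfulness. The oplax structure map $|M\otimes N|\to|M|\otimes|N|$ is $\C$-linear and compatible with colimits in each variable. So it suffices to check that it is an equivalence for $\C=\Mod_\kk$, $M=\kk(p)$ and $N=\kk(q)$. This holds because $\mathrm{Ext}_{\kk[\eps]}(\kk,\kk)$ is a polynomial algebra on one generator.

For $M\in\eC^{\geqslant1}$ we have $M\otimes\one(-1)\in\eC^{\geqslant0}$ and $|M|\simeq|M\otimes\one(-1)|[2]$. Thus (3) follows from (2).
\end{proof}

For $\C=\Mod_\kk$, the module $|M|$ is the total complex $\bigoplus_pM_p[2p]$, that is, the Tate realization used in \cite{Pav}.

\subsection{Koszul duality in positive weights}

For Lie algebras and for non-unital commutative algebras, we write $\triv$ for the trivial structure and $\cot$ for its left adjoint. For an augmented commutative algebra, $\cot$ is applied to the augmentation ideal. All coalgebras are cocommutative.

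\begin{parag}\label{par:GR}
We use the following results of \cite[Chapter 6]{GR}, valid in any base $\D$.
\begin{enumerate}
\item There is an $\infty$-functor $\Chev$ from $\Lie(\D)$ to coaugmented coalgebras in $\D$, natural in $\D$, with underlying object $\one\oplus\cot(L)[1]$. It preserves colimits and finite products. It sends $\Free(X)$ to the trivial coalgebra $\one\oplus X[1]$ and $\triv(X)$ to $\Sym(X[1])$ (Sections 2.4, 4.1 and 4.2).
\item Looping is an equivalence from $\Lie(\D)$ to group objects in $\Lie(\D)$, and the Lie algebra $\Omega L$ is $\triv(L[-1])$ (Propositions 1.6.4 and 1.7.2).
\item The algebra $\U(L)$ has a natural non-negative exhaustive filtration with associated graded $\Sym(L)$ (Section 5.2).
\item One has $\U(L)\simeq\Chev(\Omega L)$ as group objects in coalgebras, and this $\infty$-functor of $L$ is fully faithful (Theorems 6.1.2 and 4.4.6).
\end{enumerate}
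Taking classifying objects in (4), and using (1) and (2), we get a natural equivalence of coalgebras
\begin{equation}\label{eq:bar}
\Chev(L)\simeq\one\otimes_{\U(L)}\one .
\end{equation}
\end{parag}

A coaugmented coalgebra in $\eC$ or $\C^{\gr}$ is \emph{connected} if its reduced part lies in weights $\geqslant1$. An augmented algebra is \emph{connected} if its augmentation ideal lies in weights $\leqslant-1$.

\begin{proposition}\label{prop:FG}
The $\infty$-functor $\Chev$ is an equivalence from Lie algebras in $\eC^{\geqslant1}$ to connected coalgebras in $\eC$. The same holds for $\C^{\gr}$, compatibly with $\oblv_\eps$.
\end{proposition}

\begin{proof}
By \cite[Proposition 4.3.3]{FG}, the reduced Chevalley construction is an equivalence between Lie algebras and non-counital coalgebras in any \emph{pro-nilpotent} non-unital $\kk$-linear presentably symmetric monoidal stable $\infty$-category $\D$. Pro-nilpotence means that $\D\simeq\lim_n\D_n$, where $\D_0=0$, the transition $\infty$-functors are symmetric monoidal and preserve limits and colimits, and the tensor product of $\D_n$ vanishes when one factor lies in the kernel of $\D_n\to\D_{n-1}$.

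Take $\D=\eC^{\geqslant1}$, and let $\D_n$ be its quotient by the tensor ideal $\eC^{\geqslant n+1}$. The truncation $\sigma_{\leqslant n}$, which preserves limits and colimits, identifies $\D_n$ with the objects of weights between $1$ and $n$. Hence $\D\simeq\lim_n\D_n$. The kernel of $\D_n\to\D_{n-1}$ consists of the objects of weight $n$, and their tensor products with objects of $\D$ lie in $\eC^{\geqslant n+1}$. The graded case is identical, and the compatibility is the naturality of $\Chev$.
\end{proof}

\begin{lemma}\label{lem:cot}
Let $P$ be a Lie algebra or a non-unital commutative algebra in $\eC^{\geqslant1}$. Then $P_1\simeq\cot(P)_1$. Moreover, $\cot(P)$ is concentrated in weight $1$ if and only if $\Free(P_1(1))\to\oblv_\eps P$ is an equivalence. The same holds in $\eC^{\leqslant-1}$, with weight $-1$ in place of weight $1$.
\end{lemma}

\begin{proof}
If $T$ is the free algebra monad, then $\cot(P)$ is the geometric realization of the bar construction $T^\bullet P$. So $\cot$ commutes with $\oblv_\eps$, and we can work with graded objects, where the sign of the weights is immaterial.

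The cofiber of $P\to T^mP$ is a sum of terms with at least two tensor factors $P$. Its weight $n$ part therefore depends only on the weights $<n$ of $P$. Consequently, if a map $f$ of algebras is an equivalence in weights $<n$, then $\cofib(f)_n\simeq\cofib(\cot f)_n$. Applying this to $0\to P$ gives the first claim. By induction on $n$, it also shows that $f$ is an equivalence if and only if $\cot f$ is. Applying this to $\Free(P_1(1))\to P$ gives the second claim.
\end{proof}

\section{Lie algebras in weight $1$}\label{sec:lie}

\subsection{The Chevalley-Eilenberg $\infty$-functors}

We recall the constructions of \cite[Section 3]{Pav}. The first one makes sense over any base.

\begin{parag}\label{par:CE}
The $\infty$-functor $(-)_0\colon\Lie(\eC^{\geqslant0})\to\Lie(\C)$ has a right adjoint $\Cn$. The \emph{cone} $\Cn(\g)$ consists of $\g$ in weight $0$ and $\g[-1]$ in weight $1$, with the identity as mixed differential. The unit $\g(0)\to\Cn(\g)$ defines
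\[
\CE_\eps(\g)=\one\otimes_{\U(\g(0))}\U(\Cn(\g)).
\]
Its coalgebra structure is induced by the diagonal of $\g$. In other words, the bar construction computing this tensor product is formed in coalgebras.

For $\C=\Mod_\kk$, the algebra $\CE^\eps(\g)$ is $\CE_\eps(\g)^\vee$. For a representation $M$ one sets
\[
\CE^\eps(\g;M)=\Mor_{\U(\g(0))}\bigl(\U(\Cn(\g)),M(0)\bigr).
\]
The comultiplication of $\U(\Cn(\g))$ makes this lax symmetric monoidal in $M$; this is the structure that coinduction carries as the right adjoint of restriction. In particular $\CE^\eps(\g;M)$ is a module over $\CE^\eps(\g;\kk)\simeq\CE^\eps(\g)$. Its weight $-n$ part is, naturally in $M$, the module of maps from $\Sym^n(\g[-1])$ to $M$.
\end{parag}

\begin{parag}\label{par:models}
Our two explicit constructions take place at the chain level. Let $\g$ be a differential graded Lie algebra and $M$ a differential graded representation. Let $S=\bigoplus_nS^n$ be the Hopf algebra $\Sym(\g[-1])$. Cones, enveloping algebras, $\otimes_\kk$ and $\Hom_\kk$ preserve quasi-isomorphisms, and $\U(\Cn(\g))$ is $\U(\g)\otimes S$ after forgetting $\eps$. So $\CE^\eps(\g)$ and $\CE^\eps(\g;M)$ are presented by the usual cochain algebra $A$ and cochain module $E(M)$. Their weight $-n$ parts are the complexes
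\[
A^n=\Hom(S^n,\kk),\qquad E^n(M)=\Hom(S^n,M),
\]
and products are given by convolution. The differential $d$ is induced by those of $\g$ and $M$. The mixed differential $\eps$ is the part of the Chevalley-Eilenberg operator which involves the bracket and the action. It anticommutes with $d$, satisfies the Leibniz rule, and is given on $E^0(M)=M$ by $(\eps m)(x)=\pm x\cdot m$.
\end{parag}

\subsection{Comparison with the Koszul dual coalgebra}

\begin{construction}
For a Lie algebra $\g$ in a base $\C$, set
\[
\g\wt=\fib\bigl(\g(0)\longrightarrow\Cn(\g)\bigr)\in\Lie(\eC).
\]
Its underlying object is $\g[-2](1)$. The bracket goes from weight $2$ to weight $1$, so it vanishes after applying $\oblv_\eps$. In $\eC$, however, nothing has been lost.
\end{construction}

\begin{proposition}\label{prop:weightone}
The assignment $\g\mapsto\g\wt$ is an equivalence from $\Lie(\C)$ to the full sub-$\infty$-category of $\Lie(\eC)$ of objects concentrated in weight $1$. Its inverse is $|-|$.
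\end{proposition}

\begin{proof}
The left adjoint in Lemma \ref{lem:tot}(3) is $\kk$-linear and non-unital symmetric monoidal. So the adjunction lifts to Lie algebras, with the same underlying unit and counit. The counit is an equivalence, and the unit is an equivalence exactly on objects of weight $1$. Hence $|-|$ is an equivalence from Lie algebras of weight $1$ to $\Lie(\C)$. Finally, $|\Cn(\g)|\simeq0$ by Lemma \ref{lem:tot}(2), so the natural map $|\g\wt|\to|\g(0)|\simeq\g$ is an equivalence.
\end{proof}

\begin{lemma}\label{lem:fiber}
For a fiber sequence $\fa\to\fb\to\fc$ of Lie algebras in a base, the induced map of left $\U(\fb)$-modules $\U(\fb)\otimes_{\U(\fa)}\one\to\U(\fc)$ is an equivalence.
\end{lemma}

\begin{proof}
By \ref{par:GR}(3), it suffices to show that $\Sym(\fb)\otimes_{\Sym(\fa)}\one\to\Sym(\fc)$ is an equivalence. The underlying sequence is a cofiber sequence by stability, and $\Sym$ preserves pushouts.
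\end{proof}

\begin{proposition}\label{prop:comparison}
There is a natural equivalence of coaugmented mixed graded coalgebras $\Chev(\g\wt)\simeq\CE_\eps(\g)$.
\end{proposition}

\begin{proof}
The bar construction, formed in coaugmented coalgebras, defines an $\infty$-functor $(\fb\to\fc)\mapsto\one\otimes_{\U(\fb)}\U(\fc)$ on arrows of Lie algebras. Put $\fa=\g\wt$, $\fb=\g(0)$ and $\fc=\Cn(\g)$. The square defining $\fa$ is a map of arrows from $\fa\to0$ to $\fb\to\fc$. By \eqref{eq:bar}, it induces a natural map of coalgebras $\Chev(\fa)\to\CE_\eps(\g)$. On underlying objects this is
\[
\one\otimes_{\U(\fa)}\one\simeq\one\otimes_{\U(\fb)}\bigl(\U(\fb)\otimes_{\U(\fa)}\one\bigr)\longrightarrow\one\otimes_{\U(\fb)}\U(\fc),
\]
which is an equivalence by Lemma \ref{lem:fiber}.
\end{proof}

\section{Full faithfulness}\label{sec:main}

\subsection{The homological $\infty$-functor}

As in \cite{Pav}, a coaugmented coalgebra $B$ in $\eC$ is \emph{of Chevalley-Eilenberg type} if $\oblv_\eps B\simeq\Sym(V(1))$ as coaugmented graded coalgebras, for some $V$ in $\C$. For $\C=\Mod_\kk$, the following statement is \cite[Conjecture 4.1.7]{Pav}.

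\begin{theorem}\label{thm:hom}
For every base $\C$, the $\infty$-functor $\CE_\eps$ is an equivalence from $\Lie(\C)$ to the full sub-$\infty$-category of coalgebras of Chevalley-Eilenberg type.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:FG}, \ref{prop:weightone} and \ref{prop:comparison}, $\CE_\eps$ is fully faithful, and its essential image consists of the coalgebras $\Chev(L)$ with $L$ of weight $1$. For such an $L$, the map of graded Lie algebras
\[
\oblv_\eps L\longrightarrow\triv(\oblv_\eps\cot L)\longrightarrow\triv\bigl(\cot(L)_1(1)\bigr)
\]
is an equivalence by Lemma \ref{lem:cot}. So $\Chev(L)$ is of Chevalley-Eilenberg type by \ref{par:GR}(1).

Conversely, suppose that $\oblv_\eps B\simeq\Sym(V(1))$. Then $B$ is connected, so $B\simeq\Chev(L)$ with $L$ in weights $\geqslant1$. The graded Lie algebras $\oblv_\eps L$ and $\triv(V[-1](1))$ have equivalent images under $\Chev$. They are equivalent by the graded case of Proposition \ref{prop:FG}, and so $L$ has weight $1$.
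\end{proof}

\begin{corollary}[{\cite[Conjecture 4.1.19]{Pav}}]
The Tate realization is fully faithful from group objects in coalgebras of Chevalley-Eilenberg type to group objects in coalgebras over $\kk$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:hom} and \ref{par:GR}(2), the source is equivalent to $\Lie_\kk$ through $\g\mapsto\CE_\eps(\Omega\g)$. By naturality of $\Chev$ we have $|\CE_\eps(\h)|\simeq\Chev(|\h\wt|)\simeq\Chev(\h)$. So the $\infty$-functor becomes $\g\mapsto\Chev(\Omega\g)$, and \ref{par:GR}(4) applies.
\end{proof}

\begin{parag}
We turn to the $\infty$-category $\mathrm{cLie}_\kk=\Lie(\Mod_\kk^{\op})^{\op}$ of all Lie coalgebras, with no conilpotence condition. After enlarging the universe, $\C=\mathrm{Ind}(\Mod_\kk^{\op})=\mathrm{Pro}(\Mod_\kk)^{\op}$ is a base, whose structure $\infty$-functor sends a perfect module to its dual. A Lie coalgebra $\fq$ is a Lie algebra in $\C$ whose underlying object lies in $\Mod_\kk^{\op}$.

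Then $\Chev(\fq)$ is a commutative algebra in $\mathrm{Pro}(\Mod_\kk)$. We write $\mathrm{coChev}(\fq)$ for its limit, the \emph{completed} Chevalley-Eilenberg algebra of $\fq$. With this meaning of $\mathrm{coChev}$, the next statement is \cite[Conjecture 4.1.9]{Pav}. The completion is forced by the perfect case, since the Tate realization of $\CE^\eps(\kk[-1])$ is a power series ring.
\end{parag}

\begin{corollary}
There is a fully faithful $\infty$-functor $\mathrm{cC}^\eps\colon\mathrm{cLie}_\kk\to\eCAlg$. Its essential image consists of the algebras $A$ with $\oblv_\eps A\simeq\Sym(W(-1))$ for some $\kk$-module $W$. Its Tate realization is $\mathrm{coChev}$, and $\mathrm{cC}^\eps(\g^\vee)\simeq\CE_\eps(\g)^\vee$ naturally in perfect Lie algebras $\g$.
\end{corollary}

\begin{proof}
Let $\C$ be as above. An action of the finite dimensional Hopf algebra $\kk[\eps]$ is the same as a coaction of its dual, and tensor products in non-negative weights involve only finite sums. So reversing arrows and weights identifies, symmetric monoidally, the objects of $\eC^{\geqslant0}$ with components in $\Mod_\kk^{\op}$ with the mixed graded modules in weights $\leqslant0$. The sub-$\infty$-category $\Mod_\kk^{\op}\subseteq\C$ is stable under shifts, tensor products and retracts, hence under symmetric powers. Therefore Theorem \ref{thm:hom} for $\C$ restricts to the required embedding, with the stated image.

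Under this identification, $|-|$ followed by the limit $\mathrm{Pro}(\Mod_\kk)\to\Mod_\kk$ is right adjoint to $(-)(0)$, with the induced lax monoidal structure. In weights $\leqslant0$ this right adjoint is the Tate realization. As $|\CE_\eps(\fq)|\simeq\Chev(\fq)$ in $\C$, the Tate realization of $\mathrm{cC}^\eps(\fq)$ is $\mathrm{coChev}(\fq)$. The last claim is the naturality of $\CE_\eps$ with respect to the structure $\infty$-functor of $\C$.
\end{proof}

\subsection{The cohomological $\infty$-functor}

From now on the base is $\Mod_\kk$. By Lemma \ref{lem:tot}(1), $(-)_0$ is a symmetric monoidal left adjoint of $(-)(0)$ in weights $\leqslant0$. So a connected algebra has a contractible space of augmentations, and mapping spaces between connected algebras are the same with or without augmentations.

\begin{defn}
A Lie algebra $\h$ is \emph{symmetrically finite} if $\Sym^n(\h[-1])$ is of finite type for every $n$.
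\end{defn}

\begin{exmp}
A Lie algebra of finite type which is bounded above or bounded below is symmetrically finite. Boundedness is not necessary. A sum of $n$ numbers of the form $(-1)^ii!$ with largest index $m$ has absolute value at least $m!-(n-1)(m-1)!$. So any Lie algebra with underlying module $\bigoplus_{i\geqslant1}\kk[(-1)^ii!]$ is symmetrically finite. On the other hand, the abelian Lie algebra $\bigoplus_{i\in\mathbb{Z}}\kk[i]$ is of finite type but not symmetrically finite.
\end{exmp}

\begin{theorem}\label{thm:cohom}
For a Lie algebra $\h$, the following are equivalent.
\begin{enumerate}
\item $\h$ is symmetrically finite.
\item The graded algebra $\oblv_\eps\CE^\eps(\h)$ is free on its weight $-1$ part $\h^\vee[1]$.
\item The map $\Map(\g,\h)\to\Map(\CE^\eps(\h),\CE^\eps(\g))$ is an equivalence for every Lie algebra $\g$.
\item This map is an equivalence for the abelian Lie algebras $\g=\kk[j]$, with $j$ odd and negative.
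\end{enumerate}
\end{theorem}

\begin{warning}
In the introduction of \cite{Pav}, property (2) is asserted for all Lie algebras. It holds only for symmetrically finite ones. The description valid in general is the one given in \cite[Section 3.2]{Pav}, as the dual of the symmetric coalgebra.
\end{warning}

The proof of Theorem \ref{thm:cohom} rests on two lemmas.

\begin{lemma}\label{lem:linear}
For a $\kk$-module $V$, the multiplication maps $\mu_n\colon\Sym^n(V^\vee)\to\Sym^n(V)^\vee$ are equivalences for all $n$ if and only if every $\Sym^n(V)$ is of finite type.
\end{lemma}

\begin{proof}
We may assume that $V$ is a graded vector space. If some $V_i$ is infinite dimensional, it carries a graded symmetric bilinear form of infinite rank. Forms in the image of $\mu_2$ have finite rank, so both conditions fail.

Suppose then that $V$ is of finite type, and choose a homogeneous basis. The coordinate functionals form a basis of $V^\vee$. The map $\mu_n$ sends the monomial basis of $\Sym^n(V^\vee)$ to non-zero multiples of the coordinate functionals of the monomial basis of $\Sym^n(V)$. These are linearly independent, and they span $\Sym^n(V)^\vee$ exactly when there are finitely many in each degree.
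\end{proof}

\begin{lemma}\label{lem:D}
For every connected mixed graded algebra $A$ there is a mixed graded Lie algebra $\fD(A)$ in weights $\geqslant1$ with an equivalence
\[
\Map(L,\fD(A))\simeq\Map(A,\Chev(L)^\vee),
\]
natural in mixed graded Lie algebras $L$ in weights $\geqslant1$. Its underlying object is $\cot(A)^\vee[-1]$. If $u$ corresponds to $v$ under this equivalence, then the maps
\[
u_1[1]\colon L_1[1]\longrightarrow(A_{-1})^\vee\qquad\text{and}\qquad v_{-1}\colon A_{-1}\longrightarrow(L_1[1])^\vee
\]
are transposes of one another.
\end{lemma}

\begin{proof}
Colimits of coaugmented coalgebras are computed on reduced parts, and limits of augmented algebras on augmentation ideals. So $L\mapsto\Map(A,\Chev(L)^\vee)$ sends colimits to limits. Its source is presentable, hence it is representable.

Let $X$ be a mixed graded module in weights $\geqslant1$. By \ref{par:GR}(1), $\Chev(\Free X)^\vee$ is the trivial algebra $\kk\oplus(X[1])^\vee$. Therefore
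\[
\Map(X,\fD(A))\simeq\Map\bigl(\cot(A),(X[1])^\vee\bigr)\simeq\Map\bigl(X,\cot(A)^\vee[-1]\bigr)
\]
naturally in $X$. This identifies the underlying object. As $\cot(A)_{-1}\simeq A_{-1}$ by Lemma \ref{lem:cot}, it also proves the last claim for $L=\Free(X)$. The general case follows by restriction along the counit $\Free(L)\to L$, which is an equivalence in weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohom}]
Conditions (1) and (2) are equivalent by Lemma \ref{lem:linear}, and (3) implies (4).

Put $A=\CE^\eps(\h)\simeq\Chev(\h\wt)^\vee$, and let $\eta\colon\h\wt\to\fD(A)$ correspond to the identity of $A$. By Propositions \ref{prop:weightone} and \ref{prop:comparison}, the map in (3) is identified with
\begin{equation}\label{eq:eta}
\eta_*\colon\Map(\g\wt,\h\wt)\longrightarrow\Map(\g\wt,\fD(A)).
\end{equation}
By Lemma \ref{lem:D}, the weight $1$ part of $\eta$ is a shift of the biduality map $\h\to\h^{\vee\vee}$.

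Assume (1) and (2). Then $\cot(A)$ has weight $-1$ by Lemma \ref{lem:cot}, so $\fD(A)$ has weight $1$. The biduality map is an equivalence because $\h$ is of finite type. Hence $\eta$ is an equivalence, and (3) holds.

Assume (4), and let $K=\fib(\eta)$. Let $\g=\kk[j]$ with $j$ odd and negative. The space $\Map(\g\wt,K)$ is a fiber of \eqref{eq:eta}, so it is contractible. Since $\g\wt\simeq\triv(\kk[j-2](1))$ and $j-1$ is even, \ref{par:GR}(1) gives $\cot(\g\wt)[1]\simeq\bigoplus_{n\geqslant1}\kk[n(j-1)](n)$. Using \ref{par:GR}(2), we get
\begin{align*}
*\simeq\Map(\g\wt,\Omega K)&\simeq\Map_{\eMod}\bigl(\cot(\g\wt),K[-1]\bigr)\\
&\simeq\prod_{n\geqslant1}\Map_{\eMod}\bigl(\kk[n(j-1)](n),K\bigr).
\end{align*}
Suppose that $K\not\simeq0$, and let $n\geqslant1$ be its lowest non-zero weight. By Lemma \ref{lem:tot}(1), the $n$-th factor is $\Map(\kk[n(j-1)],K_n)$. Thus $\HH_i(K_n)=0$ for $i\geqslant n(j-1)$. Letting $j\to-\infty$ gives $K_n\simeq0$, a contradiction. So $\eta$ is an equivalence. It follows that $\cot(A)^\vee$ has weight $1$, hence that $\cot(A)$ has weight $-1$. Now (2) follows from Lemma \ref{lem:cot}.
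\end{proof}

The next statement contains \cite[Conjecture 4.1.8]{Pav} and gives its optimal range.

\begin{corollary}
Symmetrically finite Lie algebras form the largest full sub-$\infty$-category of $\Lie_\kk$ which contains the perfect Lie algebras and on which $\CE^\eps$ is fully faithful. Its essential image consists of the algebras $A$ such that $\oblv_\eps A\simeq\Sym(W(-1))$ for some $W$, and such that every $A_p$ is of finite type.
\end{corollary}

\begin{proof}
In view of Theorem \ref{thm:cohom}, it remains to show that every such $A$ is in the image. We have $\cot(A)\simeq W(-1)$. So $\fD(A)\simeq\h\wt$ for a Lie algebra $\h$ with $\h[-1]\simeq W^\vee$, which is symmetrically finite by Lemma \ref{lem:linear}. The identity of $\fD(A)$ corresponds to a map $A\to\CE^\eps(\h)$ whose weight $-1$ part is the equivalence $W\to W^{\vee\vee}$. Both graded algebras are free on their weight $-1$ parts, so this map is an equivalence.
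\end{proof}

One might still hope that $\CE^\eps(\g)$ determines $\g$ up to equivalence for every $\g$. This fails for discrete Lie algebras, and also for Lie algebras of finite type.

\begin{proposition}\label{prop:heis}
Let $(d_i)_{i\geqslant1}$ be any sequence of even integers. Let $\h$ be the Heisenberg Lie algebra with basis $z,p_1,q_1,p_2,q_2,\dots$ of degrees $|z|=0$, $|p_i|=d_i$, $|q_i|=-d_i$, with $[p_i,q_i]=z$ and no other brackets. Let $\h'$ be defined in the same way, except that $[p_1,q_1]=0$. Then $\h$ and $\h'$ are not equivalent, but their cochain algebras \ref{par:models} are isomorphic as mixed graded commutative algebras. In particular $\CE^\eps(\h)\simeq\CE^\eps(\h')$.
\end{proposition}

For $d_i=0$ these are ordinary nilpotent Lie algebras with isomorphic classical Chevalley-Eilenberg cochain algebras. For $d_i=2i$ they are of finite type.

\begin{proof}
Both have zero differential and their centers have dimensions $1$ and $3$, so they are not equivalent.

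Let $W$ be the span of the $p_i$ and $q_i$. Let $R=\bigoplus_nR^n$ be the algebra dual to the coalgebra $\Sym(W[-1])$. The elements of $W[-1]$ are odd, so $R^n$ consists of alternating $n$-forms. Both cochain algebras are equal to $R\otimes\bigwedge(\zeta)$, where $\zeta$ is dual to $z$, and $\eps$ vanishes on $R$. For $\h$ we have $\eps\zeta=\omega$, a form of infinite rank. For $\h'$ we have $\eps\zeta=\omega-\beta$, where $\beta=\pm p_1^*q_1^*$. It suffices to find an automorphism of $R$ which preserves weights and degrees and sends $\omega$ to $\omega-\beta$.

Let $I\subseteq R^2$ be the span of the products of two elements of $R^1$. Its elements have finite rank. So there is a homogeneous functional $\psi\colon R^2\to\kk$ with $\psi(I)=0$ and $\psi(\omega)=1$. Define $D\colon R^{n+2}\to R^n$ by
\[
(Da)(y)=\psi\bigl(w\mapsto a(wy)\bigr),\qquad w\in\Sym^2(W[-1]),\quad y\in\Sym^n(W[-1]),
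\]
and let $D$ vanish on $R^0$ and $R^1$. We claim that $D$ is an even derivation. For $x_1,x_2\in W[-1]$ we have
\[
\Delta(x_1x_2\,y)=\bigl(x_1x_2\otimes1+(x_1\otimes x_2-x_2\otimes x_1)+1\otimes x_1x_2\bigr)\Delta(y).
\]
Accordingly, the form $w\mapsto(ab)(wy)$ is a sum of three forms. The functional $\psi$ sends the first to $(Da\cdot b)(y)$ and the third to $(a\cdot Db)(y)$. The second lies in $I$, because $\Delta(y)$ is a finite sum. This proves the claim.

Now $D\omega=1$, $D\beta=0$ and $\beta^2=0$, and $\beta$ has the same weight and degree as $\omega$. Hence $\mathrm{id}-\beta D$ preserves weights, degrees and products, has inverse $\mathrm{id}+\beta D$, and sends $\omega$ to $\omega-\beta$.
\end{proof}

\subsection{Representations}

Fix an arbitrary Lie algebra $\g$, and write $A=\CE^\eps(\g)$ and $G=\CE^\eps(\g;-)$.

\begin{defn}[{\cite[4.2.4]{Pav}}]
A mixed graded $A$-module $P$ is \emph{constant} if the action $A_p\otimes P_0\to P_p$ is an equivalence for every $p\in\mathbb{Z}$.
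\end{defn}

\begin{theorem}\label{thm:rep}
For a representation $M$ of $\g$, the following are equivalent.
\begin{enumerate}
\item For every $n$, every homogeneous linear map $\HH_*(\Sym^n(\g[-1]))\to\HH_*(M)$, of any degree, has finite rank.
\item The $A$-module $G(M)$ is constant.
\item The map $\Map_{\U(\g)}(M,N)\to\Map_A(G(M),G(N))$ is an equivalence for every representation $N$.
\item This map is surjective on $\pi_0$ for $N=\U(\g)[j]$ and all $j\in\mathbb{Z}$.
\end{enumerate}
\end{theorem}

We first set up the adjunction which gives the implication from (2) to (3), and then construct the operator which gives the converse.

\begin{parag}\label{par:adj}
For a mixed graded Lie algebra $L$, let $\Rep(L)=\LMod_{\U(L)}(\eMod)$, with the symmetric monoidal structure given by the Hopf structure of $\U(L)$. Restrictions along maps of Lie algebras are symmetric monoidal and have coinductions as right adjoints.

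Put $\fa=\g\wt$, $\fb=\g(0)$ and $\fc=\Cn(\g)$. The $\infty$-functor $\Inv=\Mor_{\U(\fa)}(\kk,-)$ is right adjoint to $\triv\colon\eMod\to\Rep(\fa)$. It lifts to $\Inv(\kk)$-modules, and the lift has the left adjoint
\[
\Lambda(P)=\triv(P)\otimes_{\triv\Inv(\kk)}\kk .
\]
For a representation $M$ of $\g$, we regard $M(0)$ as an object of $\Rep(\fa)$ by restriction along $\fa\to\fb$.
\end{parag}

\begin{lemma}\label{lem:adj}\
\begin{enumerate}
\item The assignment $M\mapsto M(0)$ is an equivalence from $\LMod_{\U(\g)}$ to the full sub-$\infty$-category of $\Rep(\fa)$ of objects of weight $0$.
\item One has $G(M)\simeq\Inv(M(0))$ as lax symmetric monoidal $\infty$-functors. In particular $A\simeq\Inv(\kk)$.
\item If $P$ is constant, then $\Lambda(P)$ has weight $0$ and $P_0\to\Lambda(P)_0$ is an equivalence. If $G(M)$ is constant, then the counit $\Lambda(G(M))\to M(0)$ is an equivalence.
\end{enumerate}
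\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:tot}(2), $|-|$ is a symmetric monoidal localization of non-negatively graded mixed modules onto those of weight $0$. So the $\U(\fa)$-modules of weight $0$ are the $|\U(\fa)|$-modules. Since $|-|$ commutes with $\U$, the map $|\U(\fa)|\to|\U(\fb)|\simeq\U(\g)$ is an equivalence by Proposition \ref{prop:weightone}.

(2) The composite $\fa\to\fb\to\fc$ factors through $0$. The resulting square of restrictions has as its mate a lax symmetric monoidal transformation
\[
\Mor_{\U(\fb)}(\U(\fc),X)\longrightarrow\Mor_{\U(\fa)}(\kk,X)\simeq\Mor_{\U(\fb)}\bigl(\U(\fb)\otimes_{\U(\fa)}\kk,X\bigr),
\]
for $X$ in $\Rep(\fb)$. It is an equivalence by Lemma \ref{lem:fiber}.

(3) The underlying object of $\Lambda(P)$ is $P\otimes_A\kk$. If $P$ is constant, then $\oblv_\eps P$ is free on $P_0(0)$, which gives the first claim. The composite $G(M)\to\Lambda(G(M))\to M(0)$ is induced by the augmentation $\U(\fa)\to\kk$. The fiber of the augmentation has weights $\geqslant1$ and $\U(\fa)$ has weights $\geqslant0$, so this composite is an equivalence in weight $0$. The second claim now follows from the first.
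\end{proof}

\begin{parag}
For the next lemma we use the chain models $S$, $A$ and $E(M)$ of \ref{par:models}. A homogeneous map $\lambda$ of degree $r$ between $A$-modules is \emph{$A$-linear} if $\lambda(af)=(-1)^{r|a|}a\lambda(f)$. It is \emph{closed} if $d\lambda=(-1)^r\lambda d$. No compatibility with $\eps$ is implied.

The basic case is $M=\g[-1]$, with basis $x_1,x_2,\dots$. An element of $E(M)$ is then a formal vector field $\sum_if_i\,\partial_{x_i}$, and the operator below is a generalized limit of the sequence $\partial_{x_i}f_i$. Although it differentiates, it is linear over functions.
\end{parag}

\begin{lemma}\label{lem:div}
Suppose that condition (1) of Theorem \ref{thm:rep} fails, and let $n\geqslant1$ be the least integer for which it does. Then there are a closed $A$-linear map $\lambda\colon E(M)\to A$, sending $E^m(M)$ to $A^{m-n}$ for all $m$, and a homogeneous $d$-cycle $f_0\in E^n(M)$ with $\lambda(f_0)=1$.
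\end{lemma}

\begin{proof}
Split $H=\HH_*(\g[-1])$ off the complex $\g[-1]$. Then $\Sym^j(H)=\HH_*(S^j)$ is a direct summand of the complex $S^j$. Likewise split $\HH_*(M)$ off $M$, with projection $\pi$. Choose a homogeneous map $\Sym^n(H)\to\HH_*(M)$ of infinite rank, and regard it as a cycle $f_0\in E^n(M)$ through these splittings.

Choose homogeneous $c_1,c_2,\ldots\in\Sym^n(H)$ such that the elements $e_i=f_0(c_i)$ are linearly independent. Extend them to a homogeneous basis of $\HH_*(M)$, and let $e_i^*$ be the corresponding coordinate functionals. A finite dimensional subspace of $\HH_*(M)$ is killed by almost all $e_i^*$. Choose also a linear map $\ell\colon\kk^{\mathbb{N}}\to\kk$ which kills finitely supported sequences and sends $(1,1,\dots)$ to $1$.

For homogeneous $c\in S$ and $a\in A$, put $(\partial_ca)(y)=(-1)^{|c||a|}a(cy)$. When $c\in S^1$ this is a graded derivation of $A$. Define
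\[
\lambda_i(f)=\pm\,\partial_{c_i}(e_i^*\circ\pi\circ f),
\]
with the sign, depending only on $i$, chosen so that $\lambda_i(f_0)=1$. Each $\lambda_i$ is closed, because $c_i$ is a cycle. It sends $E^m(M)$ to $A^{m-n}$, and its degree $r=|c_i|-|e_i|=-|f_0|$ does not depend on $i$. Set
\[
\lambda(f)(y)=\ell\bigl((\lambda_i(f)(y))_{i\geqslant1}\bigr),\qquad y\in S.
\]
The differential of $A$ is, up to sign, precomposition with that of $S$. So $\lambda$ is closed of degree $r$, and $\lambda(f_0)=1$.

It remains to prove $A$-linearity. Fix $a$, $f$ and $y$, homogeneous for both degree and weight, and write $\Delta(y)=\sum y'\otimes y''$ as a finite sum of homogeneous terms. We have $\Delta(c_i)=1\otimes c_i+\sum c'\otimes c''$, where each $c''$ lies in $\Sym^j(H)$ for some $j<n$. Expand $\lambda_i(af)(y)$ using $\Delta(c_iy)=\Delta(c_i)\Delta(y)$. The term $1\otimes c_i$ contributes $(-1)^{r|a|}(a\lambda_i(f))(y)$. Every other term is a multiple of a scalar
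\[
e_i^*\bigl(\pi f(c''y'')\bigr),\qquad c''\in\Sym^j(H),\quad j<n .
\]
For each of the finitely many pairs $(j,y'')$, the map $\Sym^j(H)\to\HH_*(M)$ given by $c''\mapsto\pi f(c''y'')$ is homogeneous. It has finite rank by the minimality of $n$, so its image is killed by almost all $e_i^*$. Hence
\[
\lambda_i(af)(y)=(-1)^{r|a|}(a\lambda_i(f))(y)
\]
for almost all $i$. The right hand side is a finite linear combination of the values $\lambda_i(f)(y'')$, with coefficients independent of $i$. Applying $\ell$ gives $\lambda(af)=(-1)^{r|a|}a\lambda(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $H=\HH_*(\g[-1])$. On homology, the action map in weight $-n$ is $\Sym^n(H)^\vee\otimes\HH_*(M)\to\Hom(\Sym^n(H),\HH_*(M))$. It is injective, and its image consists of the maps of finite rank. So (1) and (2) are equivalent. If (2) holds, Lemma \ref{lem:adj} gives
\[
\Map_{\U(\g)}(M,N)\simeq\Map(M(0),N(0))\simeq\Map(\Lambda(G(M)),N(0))\simeq\Map_A(G(M),G(N)),
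\]
and the composite is the map induced by $G$. This is (3), which implies (4).

Suppose finally that (1) fails. We show that (4) fails, working with chain models. Take $n$, $\lambda$ and $f_0$ as in Lemma \ref{lem:div}. Since $\Sym^n(H)\neq0$, there are homogeneous cycles $\xi_1,\dots,\xi_n\in A^1$ whose product is non-zero in homology: take the coordinate functionals of the factors of a non-zero monomial. Put $\alpha=\xi_1\cdots\xi_{n-1}$. Let $N=\U(\g)$, with its unit $1_N\in E^0(N)$, and define maps from $E(M)$ to $E(N)$ by
\[
\iota(f)=\alpha\,\lambda(f)\cdot1_N,\qquad\varphi=\eps\iota-(-1)^{|\iota|}\iota\eps .
\]
The map $\iota$ is closed and $A$-linear, and sends $E^m(M)$ to $E^{m-1}(N)$. So $\varphi$ is closed and preserves weights. It is $A$-linear by the Leibniz rule, and it commutes with $\eps$ in the graded sense because $\eps^2=0$. It therefore defines a morphism of mixed graded $A$-modules $G(M)\to G(N[j])$, with $j=-|\varphi|$.

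Let $\rho\colon N\to N/\kk1_N$ be the quotient map of complexes, and let $\rho_*$ be postcomposition with $\rho$. It is closed and $A$-linear, and it kills $A\cdot1_N$. Writing $\theta=\eps(1_N)\in E^1(N)$, the Leibniz rule gives
\begin{equation}\label{eq:rho}
\rho_*\varphi(f)=\pm\,\alpha\,\lambda(f)\cdot(\rho\circ\theta).
\end{equation}
As $n\geqslant1$, the map $\lambda$ vanishes on $E^0(M)$. So $\rho_*\varphi$ vanishes in weight $0$.

Suppose that $\varphi$ is homotopic to $G(u)$ for a map of representations $u\colon M\to N[j]$. On the homology of each weight, $G(u)$ is postcomposition with $\HH_*(u)$. Weight $0$ shows that $\HH_*(\rho)\circ\HH_*(u)=0$. Hence $\rho_*\varphi$ is zero on the homology of every weight. By \eqref{eq:rho} with $f=f_0$, the cycle $\alpha\cdot(\rho\circ\theta)$ is then a boundary.

However, $\theta$ is up to signs the inclusion of $\g$ in $\U(\g)$. By the Poincar\'e-Birkhoff-Witt theorem, $\rho\circ\theta$ is a split injection of complexes. So there is a closed functional $\chi$ on $N/\kk1_N$ with $\chi\circ\rho\circ\theta=\xi_n$. Postcomposition with $\chi$ sends $\alpha\cdot(\rho\circ\theta)$ to $\pm\xi_1\cdots\xi_n$, which is not a boundary. This contradiction shows that the class of $\varphi$ is not in the image of $G$.
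\end{proof}

We conclude with \cite[Conjecture 4.2.3]{Pav} and its converse.

\begin{corollary}
The $\infty$-functor $\CE^\eps(\g;-)\colon\LMod_{\U(\g)}\to\Mod_{\CE^\eps(\g)}(\eMod)$ is fully faithful if and only if $\g$ is perfect. If $\g$ is perfect, it is a symmetric monoidal equivalence onto the constant modules. If $\g$ is not perfect, it is not even full on homotopy categories.
\end{corollary}

\begin{proof}
If $\g$ is not perfect, the injection $\HH_*(\g)\to\HH_*(\U(\g))$ has infinite rank. So conditions (1) and (4) of Theorem \ref{thm:rep} fail for $M=\U(\g)$.

If $\g$ is perfect, condition (1) holds for every $M$. So $G$ is fully faithful and takes values in constant modules. Note that a map of constant modules is an equivalence as soon as it is one in weight $0$. This applies to the lax structure maps $G(M)\otimes_AG(N)\to G(M\otimes N)$, so $G$ is symmetric monoidal.

Let $P$ be constant. By Lemma \ref{lem:adj}, $\Lambda(P)\simeq M(0)$ for a representation $M$, and the counit $\Lambda(G(M))\to M(0)$ is an equivalence. By the triangle identity, $\Lambda$ inverts the unit $P\to G(M)$. By Lemma \ref{lem:adj}(3), the unit is then an equivalence in weight $0$, hence an equivalence.
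\end{proof}

\begin{thebibliography}{CPTVV}

\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017).

\bibitem[ESS]{ESS} D. Erman, S. V. Sam, A. Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. 218 (2019).

\bibitem[FG]{FG} J. Francis, D. Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. 18 (2012); arXiv:1103.5803.

\bibitem[Fu]{Fu} J. Fu, \emph{A duality between Lie algebroids and infinitesimal foliations}, arXiv:2410.04950.

\bibitem[GR]{GR} D. Gaitsgory, N. Rozenblyum, \emph{A study in derived algebraic geometry. Volume II: Deformations, Lie theory and formal geometry}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[Hin]{Hin} V. Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001).

\bibitem[Pav]{Pav} E. Pavia, \emph{Mixed graded structure on Chevalley-Eilenberg functors}, arXiv:2207.12012.

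\bibitem[Pos]{Pos} L. Positselski, \emph{Homological full-and-faithfulness of comodule inclusion and contramodule forgetful functors}, preprint, 2023.

\bibitem[TV]{TV} B. To\"en, G. Vezzosi, \emph{Algebraic foliations and derived geometry II: the Grothendieck-Riemann-Roch theorem}, arXiv:2007.09251.

\end{thebibliography}

\end{document}
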